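\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Arbitrary Hall curves in weak periodic potentials: \\
classical electrons that move like holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth two-dimensional periodic potential of {\em arbitrarily
small amplitude} can make classical electrons circulate like free holes. The
bulk Hall resistivity is then $-B/ne$, to any accuracy and over any given range
of fields, while the longitudinal resistivity keeps its Drude value
$\varrho_0$. More generally, we determine all magnetoresistance and Hall curves
that square superlattices can approximate within classical relaxation-time
theory. The only restrictions are Onsager symmetry and
$\varrho_{xx}\geq\varrho_0$.
\end{abstract}
\maketitle

The sign of the Hall resistivity is commonly read as the sign of the carriers.
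For two-dimensional composites with a local Ohm's law this is justified, since
the weak-field Hall coefficient inherits the sign of the constituents
\cite{bmm}. Three-dimensional composites can reverse the sign \cite{bm}, but
cannot exceed the Hall mobility of their constituents \cite{km}. Ballistic
electrons are less constrained. A weak one-dimensional modulation leaves their
classical Hall resistivity unchanged \cite{been}, but memory effects among
random antidots give corrections of order one \cite{dk}, and negative values
were measured in antidot superlattices \cite{weiss}. Fleischmann, Geisel, and
Ketzmerick \cite{fgk} reproduced these values by simulating a strong, soft
antidot potential. They traced them to a long-time tail of chaotic channeling
trajectories, and found that the reversal ends when the cyclotron radius falls
to about four lattice constants. Rigorous linear response theory for the
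periodic Lorentz gas \cite{cels} does not fix the sign. We know of no proof of
a negative bulk Hall resistivity in the model of Ref.~\cite{fgk}, and of no
result on how large it can be, how far in field it can extend, or how strong a
potential it needs.

Here we give such a proof and answer the three questions. The effect can have
any size, can extend over any bounded range of fields, and needs no minimum
amplitude. In fact the whole Hall curve can be prescribed, together with the
magnetoresistance. We construct thin electrostatic walls that sort electrons by
momentum and thereby convert the minute Lorentz deflection inside the wall into
a much larger deflection of either sign. A fine grid of these walls acts as a
uniform magnetic field whose strength is any odd function of the applied one.
The closest precedent for the walls is the theorem that rough mirrors can
approximate every {\em reciprocal} flux-preserving reflection law
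\cite{plakhov,abs}. Our walls have to be nonreciprocal and almost transparent,
and one wall has to serve for a continuum of fields.

We use units $m=v_F=1$, so that $\varepsilon_F=1/2$, and put $b=eB/m$ and
$w=v_x+iv_y=|w|e^{i\theta}$. The motion at the Fermi energy obeys
\begin{equation}
\dot x+i\dot y=w,\qquad \dot w=ibw-(\partial_x+i\partial_y)U,\qquad |w|^2=1-2U .
\label{eq:motion}
\end{equation}
A {\em superlattice} is a smooth potential $U$ that is periodic on a square
lattice, of any lattice constant $a$, and invariant under rotation by
$90^\circ$ about the origin. We fix an arbitrary $0<\epsilon<1/4$ and call $U$
{\em weak} if $|U|\leq\epsilon$. Brackets $\langle\cdot\rangle$ denote
integration with the invariant measure $dx\,dy\,d\theta/2\pi a^2$ over the
accessible part of a cell. The velocity correlation function is
$C(t)=\langle\bar w(0)w(t)\rangle=2[C_{xx}(t)+iC_{yx}(t)]$, and $C(0)$ is the
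electron density $n$ divided by its value for $U=0$. As in Ref.~\cite{fgk},
impurities enter the Kubo formula through a scattering time $\tau$. With
$\varrho_0=m/ne^2\tau$ it reads
\begin{equation}
z(b)\equiv\varrho_0(\sigma_{xx}+i\sigma_{yx})
=\frac{\varrho_0}{\varrho_{xx}-i\varrho_{xy}}
=\frac{1}{\tau}\int_0^\infty e^{-t/\tau}\,\frac{C(t)}{C(0)}\,dt .
\label{eq:kubo}
\end{equation}
Free electrons have $C(t)=e^{ibt}$ and $\varrho_{xy}=\varrho_0b\tau=B/ne$.

For every superlattice, weak or not, $z$ is continuous in $b$ and satisfies
\begin{equation}
|z(b)-\tfrac12|\leq\tfrac12,\qquad z(-b)=\overline{z(b)} .
\label{eq:disc}
\end{equation}
Indeed, by the spectral theorem $C(t)/C(0)$ is an average of exponentials
$e^{i\omega t}$. Hence $z$ is an average of the points $1/(1-i\omega\tau)$,
which lie on the circle $|z-\frac12|=\frac12$. This condition is equivalent to
$\varrho_{xx}\geq\varrho_0$. The second condition follows from time reversal.
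Our results hold for any field range $|b|\leq b_*$.

\medskip\noindent
{\bf (A)} {\em Let $\Omega(b)$ be any real, continuous, odd function. There are
weak superlattices with $a\to0$ for which $C(t)\to e^{i\Omega(b)t}$, uniformly
for $|b|\leq b_*$ and bounded $t$. Hence, for every $\tau$ and uniformly in
$b$,}
\begin{equation}
\varrho_{xx}/\varrho_0\to1,\qquad \varrho_{xy}/\varrho_0\to\Omega(b)\tau .
\label{eq:A}
\end{equation}

\noindent
{\bf (B)} {\em Fix $\tau$. A continuous function $z$ on $[-b_*,b_*]$ is a
uniform limit of conductivity curves of weak superlattices if and only if it
satisfies Eq.~(\ref{eq:disc}). In particular, any continuous even
$\varrho_{xx}(b)\geq\varrho_0$ and any continuous odd $\varrho_{xy}(b)$ can be
approximated simultaneously.}
\medskip

The choice $\Omega=0$ quenches the Hall effect over the whole range,
$\Omega=-b$ imitates free holes, and large negative $\Omega$ brings the Hall
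angle close to $-90^\circ$. We also show below that Eq.~(\ref{eq:A}) survives
when the factor $e^{-t/\tau}$ is replaced by a particle-conserving collision
integral.

We begin in phase space with a single {\em layer}, that is, a smooth potential
which is periodic in $x$ and constant below and above a horizontal strip. On
Poincar\'e sections $y={\rm const}$ we use the coordinates $x$ and $p=v_x$.
Passage from one section to another is one-to-one and preserves the flux
$dx\,dp$, which we count per unit length in $x$. A {\em law} prescribes, for an
interval of incoming $p$, the side on which an electron leaves and its outgoing
momentum $p'$. All our laws are piecewise translations in $p$. They may depend
on $b$, with a bounded number of break points. A law is {\em realizable} if,
for every $\eta>0$ and every sufficiently small period, there is a weak layer
of thickness at most $\eta$ with the following property. At each field under
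consideration, all incoming electrons except for a flux $\eta$ leave on the
prescribed side, after a path of length at most $\eta$, with $p'$ correct to
within $\eta$. The layer itself must not depend on $b$.

Realizable laws can be composed by stacking layers, provided each ideal
trajectory makes a bounded number of passages. The electrons that reach the
exceptional set of a later passage carry no more flux than that set. Those
whose ideal momentum comes within $O(\eta)$ of a break point or an end point
carry flux $O(\eta)$. For all others the errors simply add.

The first layer is a {\em sorter}. It lies on the constant background
$U=-\epsilon/2$, where the speed is $\nu=\sqrt{1+\epsilon}$. Fix $1<P<P'<\nu$
and divide the window $|p|<P$ into bands of equal width $\delta$. We claim
that, if $\delta$ is small, {\em every permutation of the bands} can be carried
out on upward electrons with arbitrarily small exceptional flux. It suffices
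to exchange two adjacent bands $S$ and $S'$. For this we use the phase
displacement by a moving bucket known from accelerator physics \cite{ss}.

Let $b=0$ for the moment, and for $0\leq y\leq3$ take
\begin{equation}
U=-\frac{\epsilon}{2}+A(y)\cos\xi,\qquad
\xi=k\Big[x-\int_0^y\tan\alpha(y')\,dy'\Big].
\end{equation}
With $y$ as time, Eq.~(\ref{eq:motion}) becomes $d\xi/dy=k\,\partial_pH$ and
$dp/dy=-k\,\partial_\xi H$, where
\begin{equation}
H=-\sqrt{\nu^2-2A\cos\xi-p^2}-p\tan\alpha .
\end{equation}
For $k\to\infty$ the parameters $A$ and $\alpha$ vary adiabatically. At frozen
parameters $c=p\sin\alpha+v_y\cos\alpha=-H\cos\alpha$ is conserved, and the
level curves are those of a pendulum,
\begin{equation}
p=c\sin\alpha\pm\cos\alpha\,\sqrt{\nu^2-c^2-2A\cos\xi}\,.
\end{equation}
The separatrix $c^2=\nu^2-2A$ encloses a bucket of channeled orbits. We label
the open curves outside it by their action $I$, the mean of $p$ over $\xi$.
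These labels omit the interval between
\begin{equation}
I_\pm=\sqrt{\nu^2-2A}\,\sin\alpha\pm\frac4\pi\sqrt A\,\cos\alpha ,
\label{eq:bucket}
\end{equation}
and the bucket has area $2\pi(I_+-I_-)$. By the inverse function theorem, any
interval of width at most $\delta$ in the window equals $(I_-,I_+)$ for values
of $\alpha$ and $\sqrt A=O(\delta)$ that depend smoothly on its end points. On
an open curve $|p-I|\leq2\sqrt A$. For small $\delta$ the potential is
therefore weak, and $v_y$ is bounded away from zero between the curves
$I=\pm P'$.

We vary $(I_-,I_+)$ smoothly in three stages, with $A=0$ near $y=0$ and $y=3$.
For $0<y<1$ it grows from the midpoint of $S$ to all of $S$. For $1<y<2$ it
slides at constant width to $S'$. For $2<y<3$ it shrinks to the midpoint of
$S'$. The adiabatic theorem \cite{arnold} states that the action is conserved
up to $O(1/k)$, uniformly on compact families of periodic level curves with
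nonzero frequency. We apply it only away from the separatrix and deduce the
rest from conservation of area. The circles of initial conditions $p=\pm P'$
stay near the curves $I=\pm P'$ and confine all electrons between them. For
these electrons the following statements hold up to a flux that vanishes as
$k\to\infty$.

Electrons outside $S\cup S'$ never meet the separatrix. They fill the open
curves with their original labels throughout, and end in their original bands.
During the first stage the electrons of $S'$ also keep their labels. At $y=1$
only the bucket is therefore left for the electrons of $S$. In the second stage
the bucket keeps its area, so its interior level curves stay away from the
separatrix and it keeps its contents. At $y=2$ only the open curves with
$I\in S$ are left for the electrons of $S'$. These curves avoid the separatrix
in the third stage. Thus $S'$ ends in $S$, and $S$ must end in $S'$.

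Finally, motion in $U({\bf r}/\lambda)$ at field $b$ is a rescaled copy of
motion in $U({\bf r})$ at field $\lambda b$. The passage map is continuous in
the field. For all small $\lambda$ the shrunken sorter therefore works
uniformly for $|b|\leq b_*$, and its thickness, period, and path lengths are as
small as we wish.

Sorters alone are insensitive to the field. We now combine them into a
{\em plate} that responds to it. A loop is a finite set of disjoint subintervals
of the window, joined cyclically end to end. Given finitely many disjoint loops,
let $\Phi_s$ move each point a distance $s$ along its loop and fix all other
points, so that $\Phi_s\Phi_{s'}=\Phi_{s+s'}$. We claim that for {\em every
continuous function} $g(b)$ the transmission law
\begin{equation}
p'=\Phi_{g(b)}(p)\quad\mbox{(upward)},\qquad
p'=-\Phi_{-g(-b)}(-p)\quad\mbox{(downward)}
\label{eq:plate}
\end{equation}
is realizable on the background $-\epsilon/2$.

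A change of $g$ by $\eta$ changes this law by at most $\eta$ outside a flux
$O(\eta)$. By the Weierstrass theorem we may thus assume
$g(b)=\sum_{r=0}^dg_rb^r$. For small $\kappa>0$ and $l=0,\dots,d$ define
\begin{equation}
q_l(u)=(-1)^l\sum_{r=l}^d\binom rl\frac{g_ru^r}{r!\,\kappa^r}.
\end{equation}
The $r$th difference of $u^r$ with step $\kappa b$ is $r!(\kappa b)^r$. Hence
\begin{equation}
\sum_{l=0}^dq_l(u-l\kappa b)=g(b)\qquad\mbox{for all }u .
\label{eq:diff}
\end{equation}
This identity allows the fine digits of $p$ to record the field although their
initial value is unknown. A similar cancellation of an unknown register is used
in catalytic computation \cite{cat}.

Divide the window into $N$ blocks of width $D=2P/N$, and each block into $M$
bands. Let $u\in\{0,1/M,\dots,1-1/M\}$ be the position of a band within its
block. Stack $d+1$ sorters, separated by flat gaps of thickness $\kappa D$.
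Sorter $l$ preserves $u$ and, for each $u$, permutes the blocks so as to
approximate $\Phi_{q_l(u)}$. Explicitly, each block farther than $2D$ from the
break points of this map is translated by the nearest multiple of $D$ to its
displacement. This assignment is one-to-one, and we complete it to a permutation
arbitrarily.

In a gap $dp/dy=-b$, so an upward electron has its momentum lowered by exactly
$\kappa bD$. Discard the fraction $O(\kappa+1/M)$ of electrons whose initial
value $u_0$ is so close to $0$ or $1$ that a gap could change their block. The
others reach sorter $l$ with $u=u_0-l\kappa b+O(1/M)$. By induction on $l$,
their momenta follow the successive maps $\Phi_{q_l(u_0-l\kappa b)}$ to within
$O(D+1/M)$, unless the ideal sequence comes that close to a break point. For
each $u_0$ this excludes boundedly many intervals of length $O(D+1/M)$, and so
a fraction $O(D+1/M)$ of the blocks. The constants here depend on $g$ and
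$\kappa$, but not on $b$, $M$, or $N$. By Eq.~(\ref{eq:diff}) the maps compose
to $\Phi_{g(b)}$. Choosing first $\kappa$, then $M$ and $N$, and then the
accuracy and size of the sorters proves the upward law. The time reverses of
the regular upward passages at field $-b$ account for all but $O(\eta)$ of the
downward flux at field $b$, which gives the downward law.

To obtain a {\em wall} in the background $U=0$ we put a plate between two thin
ramps $U(y)$, which lead from $0$ to $-\epsilon/2$ and back and have nonzero
slope in their interior. At $b=0$ a ramp conserves $p$. It transmits electrons
with $|p|<1$ and reflects those arriving from inside with $1<|p|<P$. This law
is realizable by the same rescaling as before, once a small neighborhood of
$|p|=1$ is excluded.

Let $\phi(b)$ be continuous and odd with $|\phi|<P-1$. Take the whole window as
one loop and $g=-\phi$. The plate then shifts $p$ by $-\phi$ on the way up and
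by $+\phi$ on the way down. An electron reflected by the far ramp crosses it
twice and recovers its momentum. We have thus realized the {\em magnetic wall}
\begin{equation}
\begin{array}{ll}
\mbox{transmission with }p'=p\mp\phi(b) & \quad\mbox{if }|p\mp\phi(b)|<1,\\
\mbox{reflection with }p'=p & \quad\mbox{otherwise},
\end{array}
\label{eq:wall}
\end{equation}
where the upper sign refers to upward electrons. This is exactly the law of a
thin strip of magnetic field with $\int b\,dy=\phi$. It is invariant under
rotation by $180^\circ$.

For (B) we also need a {\em switch}: a layer that reflects specularly at $b=0$
and is transparent for $|b|\geq b_1$, where $b_1>0$ is arbitrary. Nothing is
required at intermediate fields. Divide $(0,1)$ into intervals $J$ of equal
length $\ell<P-1$, and choose an interval $R\subset(1,P)$ of the same length.
For each $J$ build a wall from the two loops $J\cup R$ and $(-J)\cup(-R)$, with
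$g(0)=\ell$ and $g(b)=0$ for $|b|\geq b_1$. At $b=0$ both maps in
Eq.~(\ref{eq:plate}) are the exchange of $\pm J$ with $\pm R$. This wall
therefore reflects $p\in\pm J$ and transmits all other momenta unchanged. The
stack of these walls is the switch.

We now assemble the superlattice for (A). For small $a$ put
\begin{equation}
\phi(b)=\frac a2\,[\Omega(b)-b],\qquad \eta=a^3 ,
\end{equation}
and center a magnetic wall of accuracy $\eta$ and period at most $\eta$ on the
segment from $(0,0)$ to $(a/2,0)$. Multiply it by a smooth cutoff in $x$ that
vanishes within $\eta$ of the ends and equals one beyond $2\eta$. Rotations by
multiples of $90^\circ$ and lattice translations give copies with disjoint
supports. Their sum is a weak superlattice, consisting of free squares
separated by thin strips along the grid lines.

An encounter with a strip is {\em regular} if it starts farther than $3\eta$
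from the ends of the segments and obeys Eq.~(\ref{eq:wall}) to accuracy $\eta$.
By invariance of the measure, the mean number of entries per unit time through
any part of a section is its flux per cell divided by $2\pi a^2$. In a bounded
time the mean number of encounters is therefore $O(1/a)$. The probability of an
irregular encounter is $O(\eta/a^2)=O(a)$, and that of being inside a strip at
a given time is $O(a^2)$. All estimates are uniform in $b$.

Grazing electrons may be reflected or guided along a wall, so we follow the
angle through a smooth test function $\psi(\theta)$ that is constant near the
four axis directions. With $\{\cdot\}$ the fractional part, set
\begin{equation}
G=\psi(\theta)+\phi\,\psi'(\theta)
\left[\frac{\{y/a\}}{\sin\theta}+\frac{\{x/a\}}{\cos\theta}\right]
=\psi(\theta)+O(a).
\end{equation}
In a free square $\dot\theta=b$, so that
\begin{equation}
\dot G=(b+2\phi/a)\,\psi'+O(a)=\Omega\,\psi'+O(a).
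\end{equation}
Consider a regular encounter with a horizontal wall. If $|\sin\theta|$ is below
a small constant determined by $\psi$, the incoming and outgoing angles lie in
the same arc on which $\psi$ is constant, and $G$ does not change. Otherwise
the electron is transmitted, and since $p=\cos\theta$ its angle changes by
$\phi/|\sin\theta|+O(a^2)$. At the same time $\{y/a\}$ changes by
$-{\rm sgn}(\sin\theta)+O(a^2)$. The two first-order changes of $G$ cancel,
leaving $O(a^2)$. Vertical walls behave in the same way. Summing over the
encounters we find, for bounded $t$,
\begin{equation}
\Big\langle\Big|\psi(\theta_t)-\psi(\theta_0)
-\Omega\int_0^t\psi'(\theta_{t'})\,dt'\Big|\Big\rangle=O(a).
\label{eq:weak}
\end{equation}

We can choose $\psi$ so that $\psi-e^{i\theta}$ and $\psi'-ie^{i\theta}$ are
arbitrarily small in $L^1(d\theta)$. Since $\theta_t$ is uniformly distributed
at every time, the left side of Eq.~(\ref{eq:weak}) tends to zero also for
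$\psi=e^{i\theta}$. Gronwall's inequality then gives
$\langle|e^{i\theta_t}-e^{i\Omega t}e^{i\theta_0}|\rangle\to0$. Moreover $w$ is
bounded and equals $e^{i\theta}$ outside the strips. Writing $T_t$ for the
unitary evolution of observables and $\|f\|^2=\langle|f|^2\rangle$, we obtain
\begin{equation}
\|T_tw-e^{i\Omega(b)t}w\|\to0,\qquad \|w\|\to1,
\label{eq:strong}
\end{equation}
uniformly in $b$ and for bounded $t$. Since $|C(t)|\leq C(0)$, the limit can be
taken in Eq.~(\ref{eq:kubo}). This proves (A).

If a switch is stacked on each magnetic wall, the same proof applies for
$|b|\geq b_1$. At $b=0$ all regular encounters are now reflections. With
probability $1-O(a)$ the displacement in a bounded time is then at most $2a$.
Hence $\int_0^tC(t')\,dt'=O(a)$, and integration by parts in
Eq.~(\ref{eq:kubo}) gives $z(0)\to0$.

We turn to (B), where only sufficiency remains to be shown. By symmetry we may
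work on $[0,b_*]$. Let ${\cal K}$ be the uniform closure of the conductivity
curves of weak superlattices. This set is convex. To see this, take two weak
superlattices $U_1$ and $U_2$ and a large cell of side $\Lambda$ centered at
the origin. Use $U_1$ in a concentric square of area fraction $f$ and $U_2$
outside it. Interpolate smoothly and symmetrically across a seam of unit width,
and cut the potential off in the same way at the cell boundary. The result is
a weak superlattice. Speeds are bounded, so in a bounded time only a fraction
$O(1/\Lambda)$ of the electrons can reach a seam. Thus
$C(t)\to fC_1(t)+(1-f)C_2(t)$ uniformly in $b$. As $f$ varies, this yields every
convex combination of $z_1$ and $z_2$.

Suppose that a continuous $z$ satisfies Eq.~(\ref{eq:disc}) but is not in
${\cal K}$. By the Hahn--Banach and Riesz theorems there is a complex measure
$d\mu=e^{i\vartheta(b)}d|\mu|$ on $[0,b_*]$ with
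\begin{equation}
{\rm Re}\int z\,d\mu>\sup_{\tilde z\in{\cal K}}{\rm Re}\int\tilde z\,d\mu .
\label{eq:sep}
\end{equation}
For $b>0$ the maximum of ${\rm Re}(\zeta e^{i\vartheta})$ over the disc
$|\zeta-\frac12|\leq\frac12$ is attained at $z_*(b)=(1+e^{-i\vartheta(b)})/2$.
At $b=0$ the allowed values form the segment $[0,1]$, and we can take a
maximizer $z_*(0)\in\{0,1\}$. Then
${\rm Re}\int z_*\,d\mu\geq{\rm Re}\int z\,d\mu$.

The points $1/(1-i\Omega\tau)$ cover the boundary circle except for the origin.
By Lusin's theorem there is therefore a continuous $\Omega$, vanishing near
$b=0$, for which $1/(1-i\Omega\tau)$ is arbitrarily close to $z_*$ in
$L^1(|\mu|)$ on $b>0$. Extend it as an odd function. If $z_*(0)=1$, use the
superlattices of (A). If $z_*(0)=0$, add switches, with $b_1$ so small that the
open interval $(0,b_1)$ has arbitrarily small $|\mu|$-measure. In both cases we
obtain elements of ${\cal K}$ arbitrarily close to $z_*$ in $L^1(|\mu|)$. This
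contradicts Eq.~(\ref{eq:sep}) and proves (B).

Equation (\ref{eq:kubo}) discards the current carried after the first impurity
collision. We now show that (A) does not rest on this approximation. Let the
direction of motion be randomized at rate $1/\tau$. Write $T_t=e^{tL}$, let $Q$
subtract from a function its average over $\theta$, and put
$(f_1,f_2)=\langle\bar f_1f_2\rangle$. The conductivity, with a convergence
factor $e^{-\gamma t}$ in the Kubo integral, is
\begin{equation}
z_\gamma=\frac{(w,F)}{\tau\|w\|^2},\qquad (\gamma+Q/\tau-L)F=w .
\label{eq:boltz}
\end{equation}
We claim that $z_\gamma-1/(1+\gamma\tau-i\Omega\tau)\to0$ as $a\to0$, uniformly
in $b$ {\em and in} $\gamma>0$, so that the dc limit is included. In terms of
the angular average $h=F-QF$,
\begin{equation}
(w,F)=\int_0^\infty e^{-(\gamma+1/\tau)t}\,
\big[C(t)+(w,T_th)/\tau\big]\,dt ,
\label{eq:vertex}
\end{equation}
and we must show that the second term disappears.

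Since $L$ is skew-adjoint and $Qw=w$, Eq.~(\ref{eq:boltz}) gives
$\gamma\|F\|^2+\|QF\|^2/\tau={\rm Re}(QF,w)$. It follows that
$\|QF\|\leq\tau\|w\|$, $\gamma\|F\|\leq\|w\|$, and $\|LF\|\leq3\|w\|$. Hence
\begin{equation}
\|T_th-h\|\leq(2\tau+3t)\|w\| .
\label{eq:apriori}
\end{equation}
Let $\Sigma$ be the square of points in a cell farther than $a^{3/2}$ from the
grid lines, and $\chi$ its indicator function. Any two points
${\bf r},{\bf r}'$ of $\Sigma$ are joined by a free cyclotron arc of duration
$t\leq2a$. This arc deviates from its chord by $O(a^2)$ and so misses the
walls. At fixed ${\bf r}$ the area element is
$d^2r'=|b^{-1}\sin bt|\,dt\,d\theta\leq2a\,dt\,d\theta$. Therefore
\begin{equation}
\int_\Sigma\!\int_\Sigma|h({\bf r}')-h({\bf r})|^2\,d^2r\,d^2r'
\leq4\pi a^3\int_0^{2a}\|T_th-h\|^2\,dt=O(a^4).
\end{equation}
Adding a constant to $h$ affects neither $(w,T_th)$ nor
Eq.~(\ref{eq:apriori}). We may thus assume that $h$ has zero mean on $\Sigma$.
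The last estimate then gives $\|\chi h\|=O(1)$, and so
$\|\chi T_th\|=O(1+t)$. Because $w$ is orthogonal to all functions of position,
\begin{equation}
(w,T_th)=\big((1-\chi)w,\,T_th-h\big)+\big(T_{-t}(\chi w),\,\chi h\big)
+\big(w\,T_t(1-\chi),\,\chi T_th\big).
\end{equation}
The first and third terms tend to zero with $\|1-\chi\|$. In the second,
Eq.~(\ref{eq:strong}) lets us replace $T_{-t}(\chi w)$ by $e^{-i\Omega t}w$,
which is orthogonal to $\chi h$. Finally $|(w,T_th)|\leq(2\tau+3t)\|w\|^2$ by
Eq.~(\ref{eq:apriori}), so dominated convergence in Eq.~(\ref{eq:vertex})
proves the claim.

We close with the scope of these results. They concern classical linear
response at a single Fermi energy. The potentials are small in amplitude but
steep and finely structured, and they describe a real sample only if the Fermi
wavelength is smaller still. We make no claim about the particular potential of
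Ref.~\cite{fgk} or about hard antidots, and (B) is proved only for
Eq.~(\ref{eq:kubo}). The approximation is uniform in $b$. It gives
$\varrho_{xy}<0$ on any prescribed interval $0<b_1\leq b\leq b_*$, but does not
control the slope at $b=0$. Within this model, Eq.~(\ref{eq:disc}) is the
optimal bound on magnetotransport, and arbitrarily weak potentials already
exhaust it.

\end{document}
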